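\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bH}{\mathbb{H}^{n+1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Constant curvature with arbitrary asymptotic boundary]
{Hypersurfaces of Constant Curvature in Hyperbolic Space with Arbitrary Asymptotic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymptotic Plateau problem $f(\kappa)=\sigma$ in $\bH$ for a general concave curvature function on a general cone and an arbitrary smooth boundary at infinity. For almost every $\sigma\in(0,1)$ we obtain a solution which is smooth outside a compact set of Hausdorff dimension at most $n-2$. For every $\sigma\in(0,1)$ the same is true after an arbitrarily small parallel displacement of the boundary. The main tool is a curvature estimate for weak solutions, proved by means of convex envelopes.
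\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite disjoint union of smooth closed embedded hypersurfaces in the ideal boundary of $\bH$, $n\ge2$. Given a symmetric function $f$ and a constant $\sigma\in(0,1)$, the asymptotic Plateau problem asks for a complete hypersurface $\Sigma$ whose hyperbolic principal curvatures satisfy
\begin{equation}\label{I10}
f(\kappa[\Sigma])=\sigma
\end{equation}
and whose boundary at infinity is
\begin{equation}\label{I20}
\partial\Sigma=\Gamma .
\end{equation}
Guan, Spruck and Szapiel \cite{GSS} posed the problem in this generality. Here we treat it with no convexity assumption on $\Sigma$ and no geometric assumption on $\Gamma$.

We identify $\bH$ with $\{x\in\bR^{n+1}:x_{n+1}>0\}$, with metric $|dx|^2/x_{n+1}^2$, and write $\bR^n=\{x_{n+1}=0\}$. Then $\Gamma=\partial\Omega$ for a bounded open set $\Omega\subset\bR^n$, which need not be connected. Principal curvatures are taken with respect to the normal pointing away from the region enclosed by $\Sigma\cup\ol\Omega$. Distances, balls and closures are always Euclidean.

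Let $K\subset\bR^n$ be an open symmetric convex cone containing the positive cone $K_n^+$. Throughout the paper $f\in C^\infty(K)\cap C^0(\ol K)$ is symmetric and satisfies the structure conditions
\begin{gather}
\partial f/\partial\lambda_i>0\ \text{ for all } i,\quad\text{and $f$ is concave in $K$},\label{I30}\\
f>0\ \text{ in } K,\qquad f=0\ \text{ on }\partial K,\label{I40}\\
\text{$f$ is homogeneous of degree one},\qquad f(1,\dots,1)=1.\label{I50}
\end{gather}
The standard examples are $(H_k/H_l)^{1/(k-l)}$, $0\le l<k\le n$, on the $k$-th G{\aa}rding cone, where $H_k$ is the normalized elementary symmetric function.

For arbitrary $\Gamma$ there are two existence theories. When $f$ is the mean curvature, geometric measure theory gives solutions with a singular set of dimension at most $n-7$; see Anderson \cite{An} and Tonegawa \cite{To}. When $K=K_n^+$, solutions are locally convex and are automatically vertical graphs. They were found by Rosenberg and Spruck \cite{RS} for the Gauss curvature, in \cite{GSS} for general $f$ and $\sigma^2>\frac18$, and by Guan, Spruck and Xiao \cite{GSX} for all $\sigma$.

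For other cones the existence results concern graphs and restrict $\Gamma$. Guan and Spruck \cite{GS} treated general $f$ for mean convex $\Gamma$ and $\sigma>\sigma_0\approx0.37$. Still for mean convex $\Gamma$, the whole range of $\sigma$ has been reached for $H_k^{1/k}$ through work of Lu \cite{Lu}, Wang \cite{W2,W3} and Mei and Yan \cite{MY}. It has also been reached for $H_k/H_{k-1}$ by Wang \cite{W1} and for products of $p$-fold sums by Shi and Sui \cite{SS}.

For general $f$ and $\Gamma$ one cannot expect a graph. There is also no variational structure, no monotonicity formula and no uniform ellipticity. We work with the viscosity solution given by Perron's method (Definition~\ref{def} and Lemma~\ref{perron}). Our main result bounds the size of its singular set.

\begin{theorem}\label{th1}
Suppose $f$ satisfies \eqref{I30}--\eqref{I50} and let $\Omega\subset\bR^n$ be a bounded open set with smooth boundary $\Gamma$. For every $\sigma\in(0,1)$ problem \eqref{I10}--\eqref{I20} has a viscosity solution $\Sigma_\sigma$ with the following property. Outside a compact set $S_\sigma\subset\bH$, it is a smooth embedded hypersurface with $\kappa\in K$ and $f(\kappa)=\sigma$, and its principal curvatures are bounded near $\Gamma$. Moreover,
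\begin{itemize}
\item[(i)] $S_\sigma$ has Hausdorff dimension at most $n-2$ for almost every $\sigma$;
\item[(ii)] $\mathcal H^n(S_\sigma)=0$ for all $\sigma$ outside a set of Hausdorff dimension at most $\frac12$.
\end{itemize}
\end{theorem}

One may instead fix $\sigma$ and move the boundary. Let
\[ \Omega_s=\{x\in\Omega:\dist(x,\Gamma)>s\},\qquad \Gamma_s=\partial\Omega_s. \]
Fix $r_0>0$ such that the distance to $\Gamma$, taken with sign, is smooth on the $5r_0$-neighborhood of $\Gamma$. For $0\le s\le3r_0$, both $\ol\Omega_s$ and $\bR^n\setminus\Omega_s$ are then unions of closed balls of radius $r_0$. We write $\Sigma_{\sigma,s}$ for the solution with boundary $\Gamma_s$, and $S_{\sigma,s}$ for its singular set.

\begin{theorem}\label{th2}
Let $f$ and $\Omega$ be as in Theorem~\ref{th1} and let $\sigma\in(0,1)$ be arbitrary. Then $S_{\sigma,s}$ has Hausdorff dimension at most $n-2$ for almost every $s\in(0,r_0)$. Moreover, $\mathcal H^n(S_{\sigma,s})=0$ for all $s\in(0,r_0)$ outside a set of Hausdorff dimension at most $\frac12$.
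\end{theorem}

Both theorems rest on the following estimate. It says that a solution can be singular only at points where a change of size $\tau$ in the data displaces it by at least a multiple of $\sqrt\tau$.

\begin{theorem}\label{th3}
{\rm (i)} Let $\sigma\in(0,1)$, $0\le s\le r_0$, $0<\tau\le r_0$, $x\in\Sigma_{\sigma,s}$ and $g=\dist(x,\Sigma_{\sigma,s+\tau})$. If $g^2<r_0\tau$, then $x\notin S_{\sigma,s}$ and
\[ \kappa_{\max}(x)\le1+\frac{2x_{n+1}\,g}{r_0\,\tau}. \]

{\rm (ii)} For each compact interval $\cI\subset(0,1)$ there are $c,C>0$ with the following property. Let $\sigma<\sigma+\tau$ lie in $\cI$, $x\in\Sigma_\sigma$ and $g=\dist(x,\Sigma_{\sigma+\tau})$. If $g^2<c\tau$, then $x\notin S_\sigma$ and $\kappa_{\max}(x)\le C(1+g/\tau)$.
\end{theorem}

The constants in (i) do not depend on $f$, $\sigma$ or $n$. We do not know whether the exceptional parameter sets in Theorems~\ref{th1} and \ref{th2} can be nonempty, or whether the bound $n-2$ is optimal.

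Theorem~\ref{th3} is motivated by a theorem of Andrews, Langford and McCoy \cite{ALM}: for smooth flows by concave speeds, the curvature of the largest inscribed ball is a subsolution of the linearized equation. Since our solutions may be singular, we need a form of this principle in which nothing is differentiated. We obtain one by taking a convex envelope, in the spirit of Alvarez, Lasry and Lions \cite{ALL}, of a function built from two solutions. The idea of deriving generic regularity from the fast separation of a monotone family at its singular points appears in work of Figalli, Ros-Oton and Serra \cite{FRS} and of Chodosh, Mantoulidis and Schulze \cite{CMS}. Their arguments use monotonicity formulas. We use instead a one-sided minimizing property, like that in White's work \cite{Wh} on mean convex flows.

The paper is arranged as follows. In Section~\ref{V} we construct the solutions and show that an interior ball condition implies smoothness. Section~\ref{E} contains the central step, the admissibility of the envelope. Theorem~\ref{th3} is proved in Section~\ref{C}. In Section~\ref{P} we show that, for almost every parameter, the solution has a one-sided tangent plane at most of its singular points. These points are estimated by a capacity argument in Section~\ref{D}, which completes the proofs.

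\section{Viscosity solutions}\label{V}

\subsection{Formulas and definitions}
For $x\in\bH$, $p\ne0$ and a quadratic form $X$ on $\bR^{n+1}$ set
\begin{equation}\label{V10}
A(x,p,X)=\frac1{|p|}\big(x_{n+1}X-p_{n+1}I\big)\big|_{p^\perp},
\end{equation}
and write $A[\phi](x)=A(x,D\phi(x),D^2\phi(x))$. The eigenvalues of $A[\phi]$ are the hyperbolic principal curvatures of the level sets of $\phi$ with respect to the normal $-D\phi/|D\phi|$; see \cite[Section~2]{GSS}. We have
\begin{equation}\label{V20}
\tr A[\phi]=x_{n+1}\dv\frac{D\phi}{|D\phi|}-n\frac{\phi_{n+1}}{|D\phi|}
=x_{n+1}^{n+1}\dv\Big(x_{n+1}^{-n}\frac{D\phi}{|D\phi|}\Big).
\end{equation}

Let $\cK_\sigma$ be the set of quadratic forms on an $n$-dimensional Euclidean space whose eigenvalues lie in $\{\lambda\in K:f(\lambda)\ge\sigma\}$. By \eqref{I30}--\eqref{I50}, this set is closed, convex, invariant under isometries and stable under addition of nonnegative forms. Its interior is given by $f>\sigma$, and $\lambda\cK_\sigma=\cK_{\lambda\sigma}$ for $\lambda>0$. Since $f\le H_1$, we have $\tr A\ge n\sigma$ on $\cK_\sigma$.

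A \emph{test function} is a $C^2$ function whose gradient does not vanish at the point in question.

\begin{definition}\label{def}
A relatively closed set $E\subset\bH$ is a \emph{$\sigma$-subsolution} if $A[\phi](x)\notin\inte\cK_\sigma$ whenever $\phi$ is a test function and $\phi|_E$ has a local maximum at $x$.

A compact set $Z\subset\ol{\bH}$ is \emph{$\sigma$-admissible} if $A[\phi](y)\in\cK_\sigma$ whenever $\phi$ is a test function and $\phi|_Z$ has a local minimum at $y\in\bH$. Admissibility near a point is defined in the same way.

If $E$ is a $\sigma$-subsolution and $Z=\ol{\bH\setminus E}$ is $\sigma$-admissible, we call $\Sigma=E\cap Z$ a \emph{viscosity solution} of \eqref{I10}. Condition \eqref{I20} means that $\ol\Sigma\cap\bR^n=\Gamma$.
\end{definition}

A point of $\Sigma$ is \emph{regular} if near it $\Sigma$ is a smooth hypersurface with $E$ on one side. Equation \eqref{I10} holds classically at such points. The remaining points form the \emph{singular set}. By \eqref{V20}, if $Z$ is admissible and $\phi|_Z$ has a local minimum at $y$, then
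\begin{equation}\label{V30}
\dv\frac{D\phi}{|D\phi|}(y)\ge-\frac n{y_{n+1}}.
\end{equation}

We use the following case of the \emph{theorem on sums}, obtained from \cite[Theorem~3.2]{CIL} by taking the functions there to be zero. Let $Z_1,\dots,Z_m\subset\bR^{n+1}$ be locally compact. Suppose $\Psi\in C^2$ has a local minimum on $\prod Z_j$ at $(y_1,\dots,y_m)$. Then for each $\ep>0$ there are forms $X_j$ with
\[ \operatorname{diag}(X_1,\dots,X_m)\le D^2\Psi+\ep I \]
such that $(y_j,D_{y_j}\Psi,X_j)$ is a limit of triples $(y,D\phi(y),D^2\phi(y))$, where $\phi|_{Z_j}$ has a local minimum at $y$. Both conditions in Definition~\ref{def} pass to such limits.

\subsection{Perron's method}
Let $b\subset\bR^n$ be an open ball with center $a$ and radius $r$. Let $B^\pm_\sigma(b)\subset\bR^{n+1}$ be the open ball of radius $R=r/\sqrt{1-\sigma^2}$ centered at $(a,\pm\sigma R)$. By \eqref{V10}, all principal curvatures of $\partial B^+_\sigma(b)$ equal $\sigma$ for the inner normal. The same holds for $\partial B^-_\sigma(b)$ and the outer normal.

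\begin{lemma}\label{perron}
For $\sigma\in(0,1)$ and $0\le s<3r_0$ there is a largest $\sigma$-subsolution $E=E(\sigma,s)$ with $\ol E\cap\Omega_s=\emptyset$. The set $Z(\sigma,s)=\ol{\bH\setminus E}$ is compact and $\sigma$-admissible, and meets $\bR^n$ in $\ol\Omega_s$. The set $\Sigma_{\sigma,s}=E(\sigma,s)\cap Z(\sigma,s)$ is a viscosity solution with boundary $\Gamma_s$. Moreover,
\begin{itemize}
\item[(a)] $B^+_\sigma(b)\cap\bH\subset E$ if $b\cap\Omega_s=\emptyset$, and $B_\sigma^-(b)\cap E=\emptyset$ if $b\subset\Omega_s$;
\item[(b)] $E(\sigma,s)$ increases with $\sigma$ and $s$, and $E(\sigma,s)=\bigcap_{\ep>0}E(\sigma+\ep,s+\ep)$;
\item[(c)] if $s<s'$, then $Z(\sigma,s')$ is disjoint from $\ol{E(\sigma,s)}$, and so lies in the interior of $Z(\sigma,s)$ relative to $\ol{\bH}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E'$ be any $\sigma$-subsolution whose closure misses $\Omega_s$. Let $b\subset\Omega_s$ and $\sigma<\sigma'<1$. As a concentric ball $b'\Subset b$ grows from a point, $B^-_{\sigma'}(b')$ can have no first contact with $\ol{E'}$. Hence $E'$ misses $B^-_\sigma(b)$. By the usual stability argument, the relative closure $E$ of the union of all such $E'$ is a subsolution. It is therefore the largest one. Since $\ol{B^+_\sigma(b)}\cap\bH$ is a subsolution, (a) holds. It follows from (a) that $Z=Z(\sigma,s)$ is compact, that $Z\cap\bR^n=\ol\Omega_s$, and that $\Sigma_{\sigma,s}$ has boundary $\Gamma_s$.

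Suppose $\phi|_Z$ has a local minimum at $y\in\bH$ and $A[\phi](y)\notin\cK_\sigma$. Add to $E$ the points $x$ of a small closed ball about $y$ which satisfy $\phi(x)+|x-y|^4\le\phi(y)+\ep$. The new points satisfy $|x-y|^4\le\ep$. For small $\ep$ we thus obtain a subsolution containing a neighborhood of $y$, contrary to maximality. So $Z$ is admissible.

Part (b) follows from maximality, since a decreasing intersection of subsolutions is a subsolution. For (c), consider the isometries $\gamma(x)=\lambda x+a$ with $a\in\bR^n$. If $\gamma$ is near the identity, then $\gamma\Omega_s\supset\Omega_{s'}$, so $\gamma E(\sigma,s)\subset E(\sigma,s')$. Thus $E(\sigma,s)\subset\inte E(\sigma,s')$. On $\bR^n$ we use $\ol\Omega_{s'}\subset\Omega_s$.
\end{proof}

\begin{lemma}\label{touch}
Let $E$ be a $\sigma$-subsolution and let $Z$ be $\sigma'$-admissible, where $\sigma<\sigma'$. If $|x-y|$ has a positive local minimum on $E\times Z$ at $(x,y)$, then
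\[ |x-y|\ge(1-\sigma/\sigma')\,x_{n+1}. \]
\end{lemma}

\begin{proof}
Put $u_1=x_{n+1}$, $u_2=y_{n+1}$ and $\nu=(y-x)/|y-x|$. We may assume $u_2>0$. The theorem on sums gives $X_1,X_2$ with
\[ A_1=A(x,\nu,-X_1)\notin\inte\cK_\sigma,\qquad A_2=A(y,\nu,X_2)\in\cK_{\sigma'}. \]
Evaluating the matrix inequality on $(u_1\xi,u_2\xi)$, $\xi\perp\nu$, we get on $\nu^\perp$
\[ u_1^2X_1+u_2^2X_2\le\Big(\frac{(u_2-u_1)^2}{|x-y|}+C\ep\Big)I=\big((u_2-u_1)\nu_{n+1}+C\ep\big)I. \]
That is, $u_2A_2\le u_1A_1+C\ep I$. The forms $A_2$ are bounded above and have positive trace, so they subconverge as $\ep\to0$ to some $\bar A\in\cK_{\sigma'}$. Then $(u_2/u_1)\bar A\notin\inte\cK_\sigma$. Hence $\sigma'u_2\le\sigma u_1$, and the lemma follows from $|x-y|\ge u_1-u_2$.
\end{proof}

\subsection{Interior balls and regularity}

\begin{lemma}\label{ball}
Let $E,Z,\Sigma$ be as in Lemma~\ref{perron} and let $U\subset\bH$ be open. Suppose each $x\in\Sigma\cap U$ lies on the boundary of an open ball of radius $R$ disjoint from $Z$. Then each such $x$ is regular, and $\kappa_{\max}(x)\le1+x_{n+1}/R$.
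\end{lemma}

\begin{proof}
We first show that the ball at $x$ is unique. Suppose there are two, with outer unit normals $\nu_1\ne\nu_2$ at $x$, and write $\eta=y-x$.

If $p=\nu_1+\nu_2\ne0$, put $q=\nu_1-\nu_2\perp p$. For $y\in Z$ we have $p\cdot\eta\ge|q\cdot\eta|-|\eta|^2/R$. So $p\cdot\eta-M(q\cdot\eta)^2+|\eta|^2/R$ has a local minimum on $Z$ at $x$ for every $M$. This contradicts \eqref{V30}.

If $\nu_2=-\nu_1$, write $\eta=\eta'+\lambda\nu_1$ with $\eta'\perp\nu_1$, and consider the neck $T=\{|\eta'|\le1+n\lambda^2,\ |\lambda|\le c\}$. For small $c$ its lateral boundary has negative Euclidean mean curvature. For small $\ep$, the lateral boundary of $x+\ep T$ has negative hyperbolic mean curvature and its two ends lie inside the balls. Then $E\cup(x+\ep T)$ is a subsolution, contrary to maximality.

The outer normal $\nu(x)$ of the ball is therefore unique, and hence continuous in $x$. For $x,y\in\Sigma\cap U$ we have $\nu(x)\cdot(y-x)\ge-|y-x|^2/2R$, and likewise with $x,y$ interchanged. So near any of its points $\Sigma$ is contained in a Lipschitz graph. Since $\Sigma$ locally separates $\inte E$ from $\bH\setminus E$, it is the whole graph. Thus, in rotated coordinates, $E$ is locally the subgraph of a Lipschitz function $v$, which is semiconvex because of the balls.

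By \eqref{V30}, $\dv(Dv/\sqrt{1+|Dv|^2})\le C$ in the viscosity sense. The quadratic inf-convolutions of $v$ are $C^{1,1}$, uniformly Lipschitz and uniformly semiconvex \cite{LL}, and they satisfy the same inequality almost everywhere. Their Hessians are thus uniformly bounded, and $v\in C^{1,1}$.

It follows that $f(\kappa)=\sigma$ almost everywhere, with $\kappa$ in a compact subset of $K$. We extend the operator from the corresponding compact set of matrices by taking the infimum of its tangent planes. Then $v$ solves a concave uniformly elliptic equation with Lipschitz coefficients. By \cite[Theorems~6.6 and 8.1]{CC}, $v\in C^{2,\alpha}$, and Schauder theory gives $v\in C^\infty$. The bound on $\kappa_{\max}$ follows from \eqref{V10}.
\end{proof}

\section{Envelopes of admissible sets}\label{E}

Let $Z\subset\ol{\bH}$ be compact, and let $Z'$ be a compact subset of the interior of $Z$ relative to $\ol{\bH}$. For $t\ge0$ and $x\in\conv Z$ define
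\begin{equation}\label{E10}
\Phi_t(x)=\min\sum_jw_j\big(|y_j-x|^2-t_j\big),\qquad t_j=t\,\mathbf 1_{Z'}(y_j).
\end{equation}
The minimum is over all representations $x=\sum w_jy_j$ with $y_j\in Z$, $w_j>0$ and $\sum w_j=1$. Set $\Phi_t=+\infty$ outside $\conv Z$. For any such representation and any $z$,
\begin{equation}\label{E20}
\sum w_j|y_j-x|^2=\sum w_j|y_j-z|^2-|x-z|^2 .
\end{equation}
Thus $\Phi_t+|x|^2$ is the convex envelope of the lower semicontinuous function $|y|^2-t\mathbf 1_{Z'}$ on $Z$. In particular it is convex and lower semicontinuous, and the minimum is attained. The compact sets
\[ Z_t=\{\Phi_t\le0\} \]
increase with $t$, and $Z_0=Z$.

\begin{lemma}\label{cont}
$Z_t$ is continuous in $t$ for the Hausdorff distance.
\end{lemma}

\begin{proof}
Since $|\Phi_t-\Phi_r|\le|t-r|$ on $\conv Z$, it suffices to show that each $x\in Z_t\setminus Z$ is a limit of points where $\Phi_t<0$. Take an optimal representation of $x$. For small $|\lambda|$ the point $x+\lambda(y_1-x)$ is represented by the same $y_j$. The value of $\Phi_t$ there is at most $\Phi_t(x)+c\lambda-\lambda^2|y_1-x|^2$ for some constant $c$. This is negative for one sign of $\lambda$.
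\end{proof}

\begin{proposition}\label{env}
If $Z$ and $Z'$ are $\sigma$-admissible, so is $Z_t$. More generally, $Z_t$ is $\sigma$-admissible if $Z$ is, and if each point of $(Z_t\setminus Z)\cap\bH$ has a neighborhood $U$ with the following property:
\begin{itemize}
\item[$(*)$] whenever an open ball $B_\rho(z)$ meets $U$ and misses $Z$, the set $Z'$ is $\sigma$-admissible near every $y\in Z'\cap\bH$ with $|y-z|^2=\rho^2+t$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_t$. Let $\phi$ be a test function with a local minimum on $Z_t$ at $x_0\in\bH$, and $\phi(x_0)=0$. We may assume that the minimum is strict and that $x_0\notin Z$.

\emph{Step 1. Reduction to a test function for $\Phi$.}
An optimal representation of $x_0$ must use a point $y_1\in Z'$. The segment from $y_1$ to $x_0$ contains interior points of $Z$ and extends beyond $x_0$ in $\conv Z$. So $x_0\in\inte\conv Z$, and $\Phi$ is continuous on a small closed ball $B$ about $x_0$. We take $B$ so that $\phi>0$ on $Z_t\cap B\setminus\{x_0\}$.

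For $c>0$ let $\gamma(r)=r_+/(c-r)$, and minimize $\phi+\ep\gamma(\Phi)$ over $B\cap\{\Phi<c\}$. For $\ep$ small, depending on $c$, the minimum value $m$ is negative. At a minimum point $x$ we have $\phi(x)<0$, so $\Phi(x)>0$. Also $x\to x_0$ as $c\to0$. The function $\theta=\gamma^{-1}((m-\phi)/\ep)$ touches $\Phi$ from below at $x$, and $A[-\theta](x)=A[\phi](x)$. Since $\cK_\sigma$ is closed, it suffices to prove that
\[ A:=A[-\theta](x)\in\cK_\sigma \]
whenever a test function $\theta$ touches $\Phi$ from below at a point $x$ near $x_0$ with $\Phi(x)>0$.

\emph{Step 2. The supporting ball.}
Put
\[ z=x+\tfrac12D\theta(x),\qquad R=|x-z|>0,\qquad\rho^2=R^2+\Phi(x). \]
The convex function $G=\Phi+|\cdot-z|^2-\rho^2$ is touched from below at $x$ by $\Theta=\theta+|\cdot-z|^2-\rho^2$. Since $\Theta(x)=0$ and $D\Theta(x)=0$, we have $G\ge0$ everywhere. Hence $|y-z|^2\ge\rho^2+t\mathbf 1_{Z'}(y)$ on $Z$. So $B_\rho(z)$ contains $x$ and misses $Z$.

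Let $x=\sum w_jy_j$ be an optimal representation. By \eqref{E20},
\begin{equation}\label{E30}
R_j^2:=|y_j-z|^2=\rho^2+t_j>R^2 .
\end{equation}
Let $Z^j=Z'$ if $y_j\in Z'$, and $Z^j=Z$ otherwise. Denote the heights of $x$ and $y_j$ by $u$ and $u_j$, so that $u=\sum w_ju_j$. If $u_j>0$, then $Z^j$ is $\sigma$-admissible near $y_j$.

Let $V$ be the span of the vectors $y_j-x$, and let $N=\frac12D^2\Theta(x)$. As $G$ vanishes near $x$ in $x+V$, we have $N\le0$ on $V$. After subtracting a small multiple of $|\cdot-x|^2$ from $\theta$, we may assume $N<0$ on $V$. Let $\Pi$ be the projection along $V$ onto the $N$-orthogonal complement of $V$. Then $N(\xi)\le N(\Pi\xi)$ for all $\xi$. By \eqref{V10},
\begin{equation}\label{E40}
uN=z_{n+1}I-RA\quad\text{on } T:=(x-z)^\perp .
\end{equation}

\emph{Step 3. Second order information at the $y_j$.}
For $\eta=(\eta_j)$ put $\bar\eta=\sum w_j\eta_j$. Choose linear functions $\omega_j(\eta)$ with $\sum\omega_j=0$ and $\sum\omega_jy_j=\Pi\bar\eta-\bar\eta\in V$. Then
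\[ x(\eta):=\sum(w_j+\omega_j)(y_j+\eta_j)=x+\Pi\bar\eta+O(|\eta|^2). \]
By \eqref{E10} and \eqref{E20}, the function
\[ \Psi(\eta)=\sum(w_j+\omega_j)\big(|y_j+\eta_j-z|^2-R_j^2\big)-\Theta(x(\eta)) \]
is nonnegative when $\eta$ is small and $y_j+\eta_j\in Z^j$ for all $j$. At $\eta=0$ we have $\Psi=0$ and $D_{\eta_j}\Psi=2w_j(y_j-z)$. For vectors $\eta_j\in T_j:=(y_j-z)^\perp$, the Hessian there is given by
\[ \tfrac12D^2\Psi(\eta)=\sum w_j|\eta_j|^2-N(\Pi\bar\eta). \]
Apply the theorem on sums with error $2\ep\min w_j$, and set $M_j=(1+\ep)I-X_j/2w_j$ on $T_j$. We obtain
\begin{equation}\label{E50}
N(\Pi\bar\eta)\le\sum w_jM_j(\eta_j)\quad\text{for all }\eta_j\in T_j .
\end{equation}
By \eqref{V10} and admissibility,
\begin{equation}\label{E60}
u_jM_j=(z_{n+1}+\ep u_j)I-R_jA_j\quad\text{with } A_j\in\cK_\sigma,\quad\text{if } u_j>0 .
\end{equation}

We can also arrange that $M_j\ge0$. To do so, carry out this step with every $y_j$ listed twice, each copy having weight $w_j/2$. Let $M_j$ be the average of the two resulting forms. Taking opposite vectors on the two copies, and zero elsewhere, gives $M_j\ge0$. Taking equal vectors on the two copies gives \eqref{E50}. Finally \eqref{E60} persists because $\cK_\sigma$ is convex.

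\emph{Step 4. Choice of the $\eta_j$.}
Let $P$ be the orthogonal projection onto $V^\perp$. The vectors $x-z$ and $y_j-z$ have a common image $q$ under $P$. Write $x-z=q+v$ and $y_j-z=q+v_j$. By \eqref{E30}, $|v_j|>|v|$. For $\xi\in T$ define
\[ L_j\xi=P\xi-\frac{\xi\cdot q}{|v_j|^2}\,v_j\in T_j . \]
Since $|\xi\cdot q|=|\xi\cdot v|\le|\xi-P\xi|\,|v_j|$, we have $|L_j\xi|\le|\xi|$. As $M_j\ge0$, the min-max principle shows that each eigenvalue of the pulled-back form $L_j^*M_j$ is at most the corresponding eigenvalue of $M_j$. Hence there is an isometry $O_j:T\to T_j$ with $L_j^*M_j\le O_j^*M_j$.

Now take $\eta_j=(u_j/u)L_j\xi$. Then $\bar\eta-\xi\in V$, so $\Pi\bar\eta=\Pi\xi$. From \eqref{E50} we get
\[ u^2N\le\sum w_ju_j^2\,O_j^*M_j\quad\text{on } T. \]
The terms with $u_j=0$ drop out. Insert \eqref{E40} and \eqref{E60}. The terms containing $z_{n+1}$ cancel because $u=\sum w_ju_j$, and we are left with
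\[ A+C\ep I\ge\sum\lambda_j\,O_j^*A_j,\qquad\lambda_j=\frac{w_ju_jR_j}{uR}, \]
where $C$ is independent of $\ep$. By \eqref{E30}, $\sum\lambda_j\ge1$. The right hand side therefore lies in $\cK_\sigma$. Letting $\ep\to0$ gives $A\in\cK_\sigma$.
\end{proof}

\section{Curvature estimates: Proof of Theorem~\ref{th3}}\label{C}

\begin{lemma}\label{slide}
Let $E=E(\sigma,s)$ and $Z=Z(\sigma+\ep,s+\ep)$, and let $Z'$ be as in Section~\ref{E}. Suppose that $Z_r$ is $(\sigma+\ep)$-admissible for $0\le r\le t$ and that $Z_t\cap\bR^n\subset\Omega_s$. Then each $x\in E$ with $g'=\dist(x,Z')<\sqrt t$ lies on the boundary of an open ball of radius $(t-g'^2)/2g'$ disjoint from $Z$.
\end{lemma}

\begin{proof}
We claim that $Z_t\cap\ol E=\emptyset$. By Lemma~\ref{perron}, $Z_0\cap\ol E=\emptyset$. If the claim fails, there is by Lemma~\ref{cont} a first $r^*\in(0,t]$ with $\dist(\ol E,Z_{r^*})=0$. For $r<r^*$ choose a nearest pair $(x_r,y_r)\in\ol E\times Z_r$. As $r\uparrow r^*$ we have $|x_r-y_r|\to0$. By Lemma~\ref{touch} the height of $x_r$ tends to zero. This produces a point of $\ol E\cap Z_t\cap\bR^n$, contrary to the hypothesis.

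Hence $\Phi_t(x)>0$, and $\Phi_t+|\cdot|^2$ has an affine minorant which exceeds $|x|^2$ at $x$. If $2z$ is its gradient, then
\[ |y-z|^2\ge|x-z|^2+t\mathbf 1_{Z'}(y)\quad\text{for all } y\in Z. \]
So the ball about $z$ of radius $R=|x-z|$ misses $Z$, and $(R+g')^2\ge R^2+t$. It remains to pass to a smaller ball tangent at $x$.
\end{proof}

We shall let $\ep\to0$ in this lemma. By Lemma~\ref{perron}(b), a limit of open balls disjoint from $Z(\sigma+\ep,s+\ep)$ is disjoint from $Z(\sigma,s)$. Note also that for points of $E(\sigma,s)$ the distances to $Z(\sigma,s)$ and to $\Sigma_{\sigma,s}$ agree.

\begin{proof}[Proof of Theorem~\ref{th3}(i)]
Let $0<\ep<\tau$ be small. In Lemma~\ref{slide} take $Z'=Z(\sigma+\ep,s+\tau)$ and $t=2r_0\tau$. All the sets $Z_r$ are $(\sigma+\ep)$-admissible by Proposition~\ref{env}.

To check the condition on $\bR^n$, let $x'\in\bR^n\setminus\Omega_s$. It lies in a closed ball of $\bR^n$ of radius $r_0$ which misses $\Omega_s$; let $a$ be the center. Any representation of $x'$ uses only points $y_j\in\bR^n$. These satisfy $|y_j-a|\ge r_0+\ep$, and $|y_j-a|\ge r_0+\tau$ if $y_j\in Z'$. So $\Phi_t(x')>0$ by \eqref{E20}.

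As $\ep\to0$ we have $\dist(x,Z')\to g$ by Lemma~\ref{perron}(b). Thus $x$ lies on the boundary of a ball disjoint from $Z(\sigma,s)$ of radius
\[ \frac{t-g^2}{2g}>\frac{r_0\tau}{2g}. \]
The same argument applies to nearby points of $\Sigma_{\sigma,s}$, and Lemma~\ref{ball} completes the proof.
\end{proof}

Taking $\tau=r_0/4$, we see that every point of $\Sigma_{\sigma,s}$ at distance less than $r_0/4$ from $\Gamma_s$ is regular, with a ball of radius $r_0/4$. Together with Lemma~\ref{perron}(a) this gives regularity near infinity.

\begin{lemma}\label{collar}
Let $\cI\subset(0,1)$ be a compact interval. There is $h\in(0,r_0/4)$ with the following property. For $\sigma\in\cI$ and $0\le s\le r_0$, every point of $\Sigma_{\sigma,s}$ of height at most $4h$ is regular and has a tangent ball of radius $r_0/4$ disjoint from $Z(\sigma,s)$. At these points $\kappa$ lies in a fixed compact subset of $K$. The singular sets $S_{\sigma,s}$ lie in a fixed compact subset of $\bH$.
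\end{lemma}

For part (ii) we need to know that solutions with different $\sigma$ separate at least linearly. We keep $\cI$ and $h$ fixed.

\begin{lemma}\label{lower}
There is $c_1>0$ such that, for $\sigma<\sigma'$ in $\cI$ and $0\le s<s'\le r_0$,
\[ \dist(y,E(\sigma,s))\ge c_1(\sigma'-\sigma)\quad\text{if } y\in Z(\sigma',s'),\ y_{n+1}\ge h. \]
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\beta$ on $[0,\infty)$ such that $\beta(r)\le r$, $\beta(r)=r$ near $0$, and $\beta$ is constant for $r\ge h$. Write $E=E(\sigma,s)$ and $Z=Z(\sigma',s')$. By Lemma~\ref{perron}(c), the function $|x-y|/\beta(x_{n+1})$ attains a positive minimum $\mu$ on $E\times Z$, say at $(x,y)$. It suffices to prove $\mu\ge c(\sigma'-\sigma)$, and we may assume that $\mu$ is small. If $x_{n+1}>h$, this follows from Lemma~\ref{touch}.

Otherwise $x$ is a point of $\Sigma_{\sigma,s}$ covered by Lemma~\ref{collar}. Let $e=(y-x)/|y-x|$. The diffeomorphism $p\mapsto p+\mu\beta(p_{n+1})e$ takes $x$ to $y$ and maps $\inte E$ into the complement of $Z$. So the image of $\Sigma_{\sigma,s}$ satisfies $f(\kappa)\ge\sigma'$ at $y$. The map differs from the identity by $O(\mu)$ in $C^2$, and it multiplies heights by $1+O(\mu)$. By \eqref{V10} and Lemma~\ref{collar}, it changes $\kappa$ by $O(\mu)$. Hence $\sigma'\le\sigma+C\mu$.
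\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}(ii)]
Put $\rho_0=h/5$. We may assume $c_1\le\rho_0$. Let $t=c_1\rho_0\tau\le\rho_0^2$. For small $\ep<\tau/2$ take
\[ Z=Z(\sigma+\ep,\ep),\qquad Z'=Z(\sigma+\tau,2\ep)\cap\{y_{n+1}\ge h\}. \]
Since $Z'$ misses $\bR^n$, we have $Z_t\cap\bR^n=\ol\Omega_\ep\subset\Omega$. The set $Z'$ is $(\sigma+\ep)$-admissible except at height $h$. We now verify $(*)$.

By Lemma~\ref{lower}, an open ball $B_\rho(z)$ which misses $Z$ has distance at least $c_1\tau/2$ from $Z'$. Hence
\begin{equation}\label{C10}
|y-z|^2>\rho^2+t\quad\text{for all } y\in Z',\quad\text{if }\rho\ge\rho_0 .
\end{equation}
By \eqref{E20}, such a ball of radius $\rho\ge\rho_0$ also misses $Z_t$.

Every point $x'\notin Z$ with $|x'_{n+1}-h|\le3\rho_0$ lies in one of these balls. If $\dist(x',Z)\ge\rho_0$, use $B_{\rho_0}(x')$. Otherwise use the tangent ball of Lemma~\ref{collar} at a nearest point of $Z$. Thus
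\[ Z_t\setminus Z\subset U:=\{|x_{n+1}-h|>3\rho_0\}. \]
Now suppose $B_\rho(z)$ meets $U$ and misses $Z$, and $|y-z|^2=\rho^2+r$ with $y\in Z'$ and $r\le t$. By \eqref{C10}, $\rho<\rho_0$. So $\dist(y,U)<3\rho_0$, and $y_{n+1}\ne h$. This proves $(*)$ for all $r\le t$.

Lemma~\ref{slide} therefore applies. Let $x\in\Sigma_\sigma$ satisfy $x_{n+1}>2h$ and $g^2<t/2$. Then $\dist(x,Z')\to g$ as $\ep\to0$, and we obtain at $x$ a ball of radius greater than $t/4g$ disjoint from $Z(\sigma,0)$. Lemma~\ref{ball} gives the assertion at these points. Points of smaller height are covered by Lemma~\ref{collar}.
\end{proof}

\section{Perimeter estimates and flat points}\label{P}

From now on we treat both families at once. Let $\cI$ be a compact interval, and let
\[ E_a=E(a,0),\ \ a\in\cI\subset(0,1),\qquad\text{or}\qquad E_a=E(\sigma,a),\ \ a\in\cI=[0,r_0]. \]
Define $Z_a$ and $S_a$ accordingly, and put $d_a=\dist(\cdot,Z_a)$. Let $\sigma_0>0$ be a lower bound for the values of $\sigma$ in the family. By Lemma~\ref{collar}, all $S_a$ lie in a compact set $Q\subset\bH$. By Theorem~\ref{th3}, there is a constant $\Lambda$ such that
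\begin{equation}\label{P10}
d_{a+\Lambda\delta^2}\ge\delta\quad\text{on } S_a,\qquad\text{if } a,\ a+\Lambda\delta^2\in\cI .
\end{equation}

Fix an open ball $W$ with $Q\subset W\Subset\bH$, and let $\delta_0=\frac12\sigma_0\inf_Wx_{n+1}$. The function $d_a$ is locally semiconcave off $Z_a$. Suppose it is twice differentiable at $p\in W\cap\{0<d_a<\delta_0\}$, and let $y\in Z_a$ be nearest to $p$. Then $-d_a(\cdot+p-y)$ has a minimum on $Z_a$ at $y$. So \eqref{V30} gives $\Delta d_a(p)\le C_0$, where $C_0=2n/\inf_Wx_{n+1}$. Consequently
\[ m_a=C_0\,dx-\Delta d_a \]
is a nonnegative measure on $W\cap\{0<d_a<\delta_0\}$. We shall bound it near $S_a$ by the increment of a monotone function of $a$.

\subsection{A monotone quantity}
Let $\omega=x_{n+1}^{-n}$. Fix $\zeta\in C_c^\infty(W)$ with $0\le\zeta\le1$ and $\zeta=1$ near $Q$. Fix also a constant $M\ge\sup_W(C_0\omega+\omega|D\zeta|+|D\omega|)$. For sets $F$ of finite perimeter in $W$ put
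\[ J(F)=\int_W\zeta\omega\,|D\mathbf 1_F|+M|F\cap W| . \]

\begin{lemma}\label{outward}
Let $0<r<\delta_0$, and suppose $Y=\{d_a\ge r\}$ has finite perimeter in $W$. Then $J(Y)\le J(F)$ for all $F\supset Y$, and $J(Y\cap F)\le J(F)$ for all $F$.
\end{lemma}

\begin{proof}
Let $F$ minimize the hyperbolic perimeter $\int_W\omega|D\mathbf 1_F|$ among sets $F\supset Y$ with $F\setminus Y\subset\operatorname{supp}\zeta$. Let $F^*$ be the support of Lebesgue measure restricted to $F\setminus Y$. We claim that $E_a\cup(F^*+\ol B_r)$ is a $\sigma$-subsolution, where $\sigma$ is the curvature value of $E_a$.

If not, some test function $\phi$ has a strict local maximum on this set at a point $y\notin E_a$, with $\tr A[\phi](y)\ge n\sigma$. Write $y=x+v$ with $x\in F^*$ and $|v|\le r$. Then $x\notin Y$, and $\psi=\phi(\cdot+v)$ has a strict local maximum on $F^*$ at $x$. By \eqref{V20},
\[ \tr A[\psi](x)\ge n(\sigma x_{n+1}-r)/y_{n+1}>0 , \]
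so $\dv(\omega D\psi/|D\psi|)>0$ near $x$. For almost every small $\ep$, remove from $F$ the points near $x$ where $\psi>\psi(x)-\ep$. The removed set has positive measure and misses $Y$. By the divergence theorem the perimeter strictly decreases. This contradiction proves the claim.

By the maximality of $E_a$ we get $F^*+\ol B_r\subset E_a$. Hence $F^*\subset Y$, and $Y$ itself is a minimizer.

Now let $F\supset Y$ be arbitrary. Compare $Y$ with $Y\cup(F\cap\{\zeta>\lambda\})$ and integrate over $0<\lambda<1$. This gives
\[ \int\zeta\omega|D\mathbf 1_Y|\le\int\zeta\omega|D\mathbf 1_F|+\int_{F\setminus Y}\omega|D\zeta| , \]
and so $J(Y)\le J(F)$. The last assertion follows from $J(Y\cap F)+J(Y\cup F)\le J(Y)+J(F)$.
\end{proof}

By the coarea formula the lemma applies for almost every $r$. Hence, for $2\delta<\delta_0$,
\[ P_\delta(a)=\frac1\delta\int_\delta^{2\delta}J(\{d_a\ge r\})\,dr \]
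is a nondecreasing function of $a$ with values in $[0,M|W|]$.

\begin{lemma}\label{mass}
For $b<b'$ in $\cI$,
\[ m_b\big(\{0<d_b<\delta,\ d_{b'}\ge2\delta,\ \zeta=1\}\big)\le C\big(P_\delta(b')-P_\delta(b)\big). \]
\end{lemma}

\begin{proof}
Let $T(r)=\min\{(r-\delta)_+,\delta\}$. For $N\ge1$ put
\[ w=T(d_b),\qquad w_N=\min\{T(d_{b'}),T(Nd_b)\}\ge w . \]
Write $\mathcal J(v)=\int\zeta\omega|Dv|+M\int_Wv$. By the coarea formula and the last assertion of Lemma~\ref{outward},
\[ \mathcal J(w)=\delta P_\delta(b),\qquad\mathcal J(w_N)\le\delta P_\delta(b'). \]
The function $w_N-w$ vanishes outside $\{\delta/N\le d_b\le2\delta\}$, and $|Dw_N|-|Dw|\ge D(w_N-w)\cdot Dd_b$. Integrating by parts and using the choice of $M$, we find
\[ \mathcal J(w_N)-\mathcal J(w)\ge\int\zeta\omega\,(w_N-w)\,dm_b . \]
As $N\to\infty$, $w_N-w$ increases to $\delta$ on the set in the statement.
\end{proof}

\subsection{Flat points}
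Where $m_b$ is small, a ball disjoint from $Z_b$ can be enlarged with little loss.

\begin{lemma}\label{climb}
There is $c_n>0$ with the following property. Suppose that $0<\rho\le d_b(p)<R<\delta_0$, that $B_{2R}(p)\subset W$, and that
\[ m_b\big(B_{2R}(p)\cap\{0<d_b<R\}\big)<c_n\rho^n . \]
Then there is a point $z$ with $d_b(z)=R$ and $|z-p|\le R-d_b(p)+2\rho$.
\end{lemma}

\begin{proof}
Write $d=d_b$ and $G(z)=|z-p|-d(z)+d(p)\ge0$. The function $G$ is nondecreasing along rays from $p$, so $\{G\le2\rho\}$ is connected. If the conclusion fails, then $d<R$ on this set, which therefore lies in $B_{2R}(p)$.

Let $[r]=\min\{r_+,1\}$ and
\[ \psi=\big[2-G/\rho\big]\,\big[\tfrac12+(d-d(p))/\rho\big]. \]
Then $0\le\psi\le1$, and $\psi$ has compact support in $B_{2R}(p)\cap\{0<d<R\}$. Since $DG\cdot Dd\le0$ where $d>0$, we have $D\psi\cdot Dd\ge0$ almost everywhere. On $B_{\rho/2}(p)$ we have $D\psi\cdot Dd=1/\rho$. Thus
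\[ \int\psi\,dm_b\ge\int D\psi\cdot Dd\ge|B_{\rho/2}|/\rho=:c_n\rho^n , \]
a contradiction.
\end{proof}

We call $x\in S_a$ a \emph{flat point} if there is a unit vector $e$ with
\begin{equation}\label{P20}
\liminf_{Z_a\ni y\to x}\frac{(y-x)\cdot e}{|y-x|}\ge0 .
\end{equation}
By an \emph{$\alpha$-measure} we mean a finite Borel measure $\mu$ with $\mu(B_r)\le r^\alpha$ for every ball of radius $r$.

\begin{proposition}\label{nonflat}
Let $\alpha>n-2$. For almost every $a\in\cI$, every $\alpha$-measure on $S_a$ is concentrated on flat points.
\end{proposition}

\begin{proof}
Put $\gamma=(\alpha-n+2)/2$ and
\[ R_k=2^{-k},\qquad\rho_k=R_k^{1+\gamma/n},\qquad\delta_k=8R_k . \]
Extend $P_\delta$ as a constant to the right of $\cI$. For large $l$ define
\[ \Delta_k(b)=P_{\delta_k}(b+9\Lambda\delta_k^2)-P_{\delta_k}(b),\qquad G_l(b)=\sum_{k\ge l}\delta_k^{\gamma-2}\Delta_k(b). \]
Since $P_\delta$ is monotone and uniformly bounded, $\int\Delta_k\,db\le C\delta_k^2$. So $\int G_l\,db\le C2^{-\gamma l}$. By Fatou's lemma, for almost every interior point $a$ of $\cI$,
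\begin{equation}\label{P30}
\lim_{l\to\infty}\ \liminf_{j\to\infty}G_l(a+1/j)=0 .
\end{equation}
Fix such an $a$ and an $\alpha$-measure $\mu$ on $S_a$.

For $k$ large and $b>a$ close to $a$, let $N_k(b)$ be the set of $x\in S_a$ with
\[ m_b\big(B_{\delta_k}(x)\cap\{0<d_b<\delta_k\}\big)\ge c_n\rho_k^n . \]
By \eqref{P10}, $d_{b+9\Lambda\delta_k^2}\ge2\delta_k$ on each of these balls. So by Lemma~\ref{mass} a disjoint family of them has at most $C\Delta_k(b)\rho_k^{-n}$ members. Doubling the balls of a maximal disjoint family, we cover $N_k(b)$ and obtain
\begin{equation}\label{P40}
\mu\Big(\bigcup_{k\ge l}N_k(b)\Big)\le C\sum_{k\ge l}\delta_k^\alpha\rho_k^{-n}\Delta_k(b)\le CG_l(b).
\end{equation}

Fix a large $l$. We claim that $x\in S_a$ is flat if $x\notin\bigcup_{k\ge l}N_k(b)$ for a sequence $b\downarrow a$. Granting this, each point which is not flat lies in $\bigcup_{k\ge l}N_k(a+1/j)$ for all large $j$. The proposition then follows from \eqref{P30}, \eqref{P40} and Fatou's lemma.

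To prove the claim, note that $d_b(x)>0$ by \eqref{P10}, and that $d_b(x)\to0$ as $b\downarrow a$ by Lemma~\ref{perron}(b). Choose $i$ with $R_{i+1}\le d_b(x)<R_i$, and put $z_{i+1}=x$. For $k=i,i-1,\dots,l$ apply Lemma~\ref{climb} with $p=z_{k+1}$, $R=R_k$ and $\rho=\rho_k$. This gives points $z_k$ with $d_b(z_k)=R_k$ and
\begin{equation}\label{P50}
|z_k-z_{k+1}|\le R_{k+1}+2\rho_k,\qquad|z_k-x|\le R_k+4\rho_k .
\end{equation}
The second inequality ensures at each step that $B_{2R_k}(z_{k+1})\subset B_{\delta_k}(x)$, so the hypothesis of the lemma holds.

Let $b\downarrow a$ and pass to a diagonal subsequence. We obtain points $z_k$, for all $k\ge l$, which satisfy \eqref{P50} and for which $B_{R_k}(z_k)$ misses $Z_a$. In particular $r_k:=|z_k-x|\ge R_k$. The unit vectors $e_k=(x-z_k)/r_k$ satisfy
\[ r_kr_{k+1}|e_k-e_{k+1}|^2=|z_k-z_{k+1}|^2-(r_k-r_{k+1})^2\le CR_k\rho_k . \]
Hence $|e_k-e_{k+1}|\le CR_k^{\gamma/2n}$, and $e_k$ converges to a unit vector $e$. Every limit point of the sets $(Z_a-x)/R_k$ then lies outside $B_1(-e)$. Taking $R_k$ comparable to a large multiple of $|y-x|$ gives \eqref{P20}.
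\end{proof}

\section{The singular set: Proof of Theorems~\ref{th1} and \ref{th2}}\label{D}

Near a flat point the solution is not known to be a graph. We shall replace it by a Lipschitz graph which retains the lower bound \eqref{V30} on the mean curvature.

\begin{proposition}\label{flat}
Let $\alpha>n-2$. For almost every $a\in\cI$, the flat points of $S_a$ form a null set for every $\alpha$-measure.
\end{proposition}

\begin{proof}
\emph{Step 1. A monotone family of graphs.}
Fix a unit vector $e$ and write $y=(\xi_y,\lambda_y)\in e^\perp\times\bR$, where $\lambda_y=y\cdot e$. Fix also a closed ball $T\subset W$, an open ball $B\subset e^\perp$ and a number $L$. The data $(e,T,B,L)$ will range over a countable dense family. Let $\cI'$ be the set of $b\in\cI$ such that
\[ \lambda_y+2|\xi-\xi_y|>L\quad\text{for all } y\in Z_b\cap\partial T,\ \xi\in B . \]
This is an interval, since $Z_b$ decreases with $b$. For $b\in\cI'$ and $\xi\in B$ put
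\[ v_b(\xi)=\min\Big\{L,\ \min_{y\in Z_b\cap T}\big(\lambda_y+2|\xi-\xi_y|\big)\Big\}. \]
These functions are $2$-Lipschitz and nondecreasing in $b$. In the viscosity sense they satisfy
\begin{equation}\label{D10}
\dv\frac{Dv_b}{\sqrt{1+|Dv_b|^2}}\le C_0 .
\end{equation}
This is clear where $v_b=L$. Elsewhere the minimum is attained at an interior point $y$ of $T$. If $\theta$ touches $v_b$ from below at $\xi$, then $y'\mapsto\lambda_{y'}-\theta(\xi+\xi_{y'}-\xi_y)$ has a local minimum on $Z_b$ at $y$. So \eqref{D10} follows from \eqref{V30}.

Let $\chi\in C_c^\infty(B)$, with $0\le\chi\le1$ and $\chi=1$ on the concentric ball $\frac12B$. Let $b<b'$ in $\cI'$, and let $v\le v_b$ be a quadratic inf-convolution of $v_b$ with small parameter. Near $\operatorname{supp}\chi$ it is semiconcave and $2$-Lipschitz. It satisfies \eqref{D10} almost everywhere there, hence in the sense of distributions. Test this inequality with $\chi(v_{b'}-v)\ge0$ and use the uniform convexity of $\sqrt{1+|p|^2}$ for $|p|\le2$. We get
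\begin{multline*}
\int\chi\sqrt{1+|Dv_{b'}|^2}\ge\int\chi\sqrt{1+|Dv|^2}\\
+c\int\chi|Dv_{b'}-Dv|^2-C_1\int_B(v_{b'}-v).
\end{multline*}
By lower semicontinuity the same inequality holds with $v=v_b$. Therefore the function
\[ \mathcal A(b)=\int\chi\sqrt{1+|Dv_b|^2}+(C_1+1)\int_Bv_b \]
satisfies
\begin{equation}\label{D20}
\mathcal A(b')-\mathcal A(b)\ge c\int_{\frac12B}|Dv_{b'}-Dv_b|^2+\int_B(v_{b'}-v_b).
\end{equation}
In particular $\mathcal A$ is monotone, and so is differentiable almost everywhere in $\cI'$. We discard the endpoints of $\cI'$ and the points where $\mathcal A$ is not differentiable. Over all choices of the data this removes a null set of parameters. Let $a$ be any remaining parameter.

\emph{Step 2. The capacity argument.}
For data with $a\in\cI'$, let $S'$ be the set of $x\in S_a\cap T$ such that $\xi_x\in\frac14B$, $\lambda_x<L$ and
\begin{equation}\label{D30}
\lambda_y+2|\xi_x-\xi_y|\ge\lambda_x+\tfrac12|y-x|\quad\text{for all } y\in Z_a\cap T .
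\end{equation}
Every flat point $x$ belongs to one of these countably many sets. Indeed, take $e$ close to the vector in \eqref{P20}, and let $T$ be a small ball with $x$ in its interior. Then $\lambda_y-\lambda_x\ge-|\xi_y-\xi_x|$ on $Z_a\cap T$, which implies \eqref{D30}. If $L$ is slightly larger than $\lambda_x$ and $B$ is a small ball with $\xi_x\in\frac14B$, then $a\in\cI'$.

It remains to show that $\mu(S')=0$ for every $\alpha$-measure $\mu$. Put
\[ g_\delta=(v_{a+\Lambda\delta^2}-v_a)/\delta\ge0 . \]
By \eqref{D20} and the differentiability of $\mathcal A$ at $a$,
\[ \int_{\frac12B}|Dg_\delta|^2\le C,\qquad\int_Bg_\delta\le C\delta . \]
So $g_\delta\to0$ weakly in $H^1(\frac12B)$ as $\delta\to0$. On the other hand, for $x\in S'$ we have $v_a(\xi_x)=\lambda_x$ by \eqref{D30}. By \eqref{P10} and \eqref{D30},
\begin{equation}\label{D40}
\liminf_{\delta\to0}g_\delta(\xi_x)\ge\tfrac12 .
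\end{equation}
Let $\mu'$ be the projection of $\mu|_{S'}$ to $e^\perp$. Since $S'$ lies on the Lipschitz graph of $v_a$, we have $\mu'(B_r)\le Cr^\alpha$. As $\alpha>n-2$, the measure $\mu'$ has finite Newtonian energy (logarithmic energy if $n=2$). It therefore defines a bounded linear functional on $H^1(\frac12B)$, and $\int g_\delta\,d\mu'\to0$. By \eqref{D40} and Fatou's lemma, $\mu(S')=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and \ref{th2}]
The solutions are given by Lemma~\ref{perron}. Compactness of the singular set and the curvature bound near infinity are contained in Lemma~\ref{collar}. It suffices to prove the remaining assertions for the families $E_a$, $a\in\cI$.

For almost every $a$, the conclusions of Propositions~\ref{nonflat} and \ref{flat} hold for all rational $\alpha>n-2$. The compact set $S_a$ then carries no nonzero $\alpha$-measure. By Frostman's lemma \cite[Theorem~8.8]{Ma}, $\mathcal H^\alpha(S_a)=0$ for all such $\alpha$. Thus $S_a$ has Hausdorff dimension at most $n-2$.

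For the last assertion let $V_\delta(a)=|W\cap\{d_a\ge\delta\}|$, which is bounded and nondecreasing in $a$. Let $a$ be interior to $\cI$ and let $\delta$ be small. By \eqref{P10}, the $\delta$-neighborhood of $S_a$ lies in $W\cap\{d_a<\delta\le d_{a+4\Lambda\delta^2}\}$. Its volume is therefore at most
\[ V_\delta(a+4\Lambda\delta^2)-V_\delta(a). \]
Fix $\beta\in(\frac12,1)$. The set of $a$ for which this increment exceeds $\delta^{2\beta}$ is covered by $C\delta^{-2\beta}$ intervals of length $8\Lambda\delta^2$. Hence the set of $a$ for which this happens for infinitely many $\delta=2^{-k}$ has Hausdorff dimension at most $\beta$. For every other interior $a$, the upper Minkowski dimension of $S_a$ is at most $n+1-2\beta<n$, so $\mathcal H^n(S_a)=0$. Letting $\beta\downarrow\frac12$ completes the proof.
\end{proof}

\end{document}
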